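\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\lsm}{\lesssim}
\newcommand{\mc}{\mathcal}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\sg}{\boldsymbol{\sigma}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nms}[1]{\|#1\|}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Sharp $l^2$ decoupling for paraboloids in all mixed norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the sharp power in $l^2$ decoupling for a paraboloid of any signature in $d+1$ dimensions, when each variable has its own Lebesgue exponent in $[2,\infty]$ and the variables, in any linear coordinates, are integrated in any order. The upper bound follows from a stronger weighted inequality.
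\end{abstract}
\maketitle

\section{Introduction}
Let $n=d+1$, let $A$ be an invertible symmetric $d\times d$ matrix, and put $Q(\xi)=\frac12\xi\cdot A\xi$ and $\psi(\xi)=(\xi,Q(\xi))$. The image of $\psi$ is a paraboloid. For $\delta\in(0,1]$ and $\om\in\R^d$, consider the cap and its dual tube
\begin{align*}
\theta_{\om,\delta}&:=\{(\xi,\eta):|\xi-\om|\le\delta,\ |\eta-Q(\xi)|\le\delta^2\},\\
T_{\om,\delta}&:=\{(x,t):\delta^2|x+tA\om|^2+\delta^4t^2\le1\}.
\end{align*}
Fix a cube $\Omega\subset\R^d$. A \emph{$\delta$-family} consists of Schwartz functions $f_\om$, indexed by a $\delta$-separated set $\Xi\subset\Omega$, with $\widehat{f_\om}$ supported in $\theta_{\om,\delta}$.

Choose any basis $v_1,\dots,v_n$ of $\R^n$ and write $z=(x,t)=\sum_iz_iv_i$. For $\p\in[1,\infty]^n$, set
\[
\nms{f}_{\p}:=\big\|\cdots\nms{\,\nms{f}_{L^{p_1}(dz_1)}}_{L^{p_2}(dz_2)}\cdots\big\|_{L^{p_n}(dz_n)}.
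\]
We denote by $D_\p(\delta)$ the least constant for which every $\delta$-family satisfies
\[
\nms{\sum_{\om\in\Xi}f_\om}_\p\le D_\p(\delta)\Big(\sum_{\om\in\Xi}\nms{f_\om}_\p^2\Big)^{1/2}.
\]

For equal exponents, Bourgain and Demeter determined $D_\p(\delta)$ up to a factor $\delta^{-\vep}$, in \cite{BD15} for definite $Q$ and in \cite{BD17} for indefinite $Q$. In the definite case this factor has recently been removed below the critical exponent \cite{Lossless}, and replaced by the optimal logarithm at the critical exponent when $d\le2$ \cite{Du,LX}. The work closest to ours is that of Dasu, Jung, Li and Madrid \cite{DJLM}. They found the sharp power for $Q=|\xi|^2$ and the norm $L^q_tL^r_x$ with $q,r\ge2$, that is, for the standard basis and $\p=(r,\dots,r,q)$. Norms with several spatial exponents, or with time integrated first, occur in Strichartz estimates \cite{BCM,LRV,Lin}, but we know of no sharp decoupling theorem for them.

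Our result treats all of these norms and all signatures. Put
\[
p_i^*:=\max(p_1,\dots,p_i),\qquad a_i:=\frac12-\frac1{p_i^*},\qquad\beta:=\sum_{i=1}^da_i-\frac2{p_n^*}.
\]
A \emph{flat} is an affine subspace contained in the paraboloid, possibly a point. For a flat with direction space $V$, let $I(V)$ be the set of $i$ with $v_i\notin V^\perp+\operatorname{span}(v_1,\dots,v_{i-1})$. Define
\[
a(V):=\sum_{i\in I(V)}a_i,\qquad\gamma:=\max\Big(\beta,\ \max_{\text{flats}}a(V)\Big).
\]

\begin{thm}\label{main}
For every basis, every $\p\in[2,\infty]^n$ and every $\vep>0$,
\begin{equation}\label{upper}
D_\p(\delta)\lsm_\vep\delta^{-\gamma-\vep}.
\end{equation}
If a flat maximizing $a(V)$ has a point above the interior of $\Omega$, then $D_\p(\delta)\gtrsim\delta^{-\gamma}$.
\end{thm}

The condition on $\Omega$ is automatic if $Q$ is definite or if $t$ is integrated last. In general it holds for all large cubes centered at the origin.

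If $Q$ is definite, the only flats are points, and the answer does not depend on the basis. Together with Proposition \ref{full} below, the theorem shows that $D_\p(\delta)\lsm_\vep\delta^{-\vep}$ for all $\vep>0$ exactly when
\begin{equation}\label{region}
\min_ip_i\ge2\qquad\text{and}\qquad\frac1{p_1^*}+\dots+\frac1{p_d^*}+\frac2{p_{d+1}^*}\ge\frac d2.
\end{equation}
For $L^q_tL^r_x$ this is the main theorem of \cite{DJLM}, and it forces $r\le2(d+2)/d$. For the opposite order $L^r_xL^q_t$ it reads
\[
2\le r\le\infty,\qquad2\le q\le\frac{2(d+2)}d,\qquad\frac1q+\frac{d+1}r\ge\frac d2,
\]
which allows $r$ up to $2(d+1)/(d-1)$. If $Q$ is indefinite, the coordinates matter. For instance, in $L^6_{t,x_2}L^2_{x_1}$ we have $\gamma=0$ for $\xi_1^2-\xi_2^2$ and $\gamma=1/3$ for $\xi_1\xi_2$.

We obtain \eqref{upper} from an inequality in which a weight is measured on one tube at a time. Define $\sg$ by $1/\sigma_i=2a_i$, so that $\sigma_1\ge\dots\ge\sigma_n\ge1$. For an ellipsoid $E$ centered at the origin, let $|\cdot|_E$ be the norm with unit ball $E$, and put
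\[
\chi_E(y):=(1+|y|_E)^{-1},\qquad\Av_E^Nw(z):=\frac{\nms{\chi_E^N\,w(z+\cdot)}_{\sg}}{\nms{1_E}_{\sg}}.
\]

\begin{thm}\label{weighted}
Let $\p\in[2,\infty]^n$, $N\ge0$ and $\vep>0$. For every $\delta$-family and every measurable $w\ge0$,
\[
\int\Big|\sum_{\om\in\Xi}f_\om\Big|^2w\lsm_{N,\vep}\delta^{-2\gamma-\vep}\sum_{\om\in\Xi}\int|f_\om|^2\,\Av^N_{T_{\om,\delta}}w.
\]
\end{thm}

Theorem \ref{weighted} strengthens the estimate of \cite{DJLM} even for $L^q_tL^r_x$. For definite $Q$ and equal exponents, it is essentially the weighted form, due to Carbery, Iliopoulou and Wang \cite{CIW}, of the refined decoupling theorem in \cite{GIOW}.

For definite $Q$ we can also allow exponents below $2$. The case of equal exponents is in \cite{Yang}.

\begin{prop}\label{full}
Let $Q$ be definite, $\p\in[1,\infty]^n$, and $b:=\max(0,\frac1{\min_ip_i}-\frac12)$. Then
\[
\delta^{-\gamma_b}\lsm D_\p(\delta)\lsm_\vep\delta^{-\gamma_b-\vep},\qquad\text{where}\quad\gamma_b:=\max\Big(db,\ \sum_{i=1}^d\max(a_i,b)-\frac2{p_n^*}\Big).
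\]
\end{prop}

Theorem \ref{main} gives estimates for exponential sums in the usual way. Take $\delta=1/M$, let each $f_\om$ be a plane wave times a bump of width $M^2$, and use periodicity in $x$. For any ordering of the standard coordinates on $[0,1]^{d+1}$, this yields
\[
\Big\|\sum_{m\in\{1,\dots,M\}^d}c_m\,e(m\cdot x+Q(m)t)\Big\|_\p\lsm_\vep M^{\gamma+\vep}\Big(\sum_m|c_m|^2\Big)^{1/2}.
\]
Two problems are left open. We do not remove the factor $\delta^{-\vep}$. We also do not decide whether, for $Q=|\xi|^2$, these sums obey the $L^q_tL^r_x$ estimate with loss $M^\vep$ throughout the Strichartz region, a possibility raised in \cite{DJLM}. Section \ref{sec:sums} shows that separation of the frequencies is not enough for that.

The lower bounds are proved in Section \ref{sec:lower}. They rest on a general form of the tuning construction of \cite{DJLM}, which is based there on an idea of Guth. The upper bound in \cite{DJLM} uses interpolation and the near constancy of $\nms{f_\om(\cdot,t)}_{L^r_x}$ on time intervals of length $\delta^{-2}$. The latter has no counterpart in the other variables. In Section \ref{sec:upper} we instead run the arguments of Bourgain--Guth \cite{BG} and Bourgain--Demeter \cite{BD15} on the weight. The new step is Lemma \ref{factor}: a weight with bounded mixed norm is dominated by a product of functions of fewer variables, and each of these is factored by the multilinear Kakeya inequality in its own dimension. No decoupling theorem is assumed. Proposition \ref{full} is proved in Section \ref{sec:full}.

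\subsection*{Notation}
Throughout, $e(y)=e^{2\pi iy}$, $y_+=\max(y,0)$, and $\nu(\om)=(-A\om,1)$ is the normal at $\psi(\om)$. Implied constants may depend on $Q$, $\Omega$, $\p$, $N$ and the given basis. Put
\[
Z_i:=\operatorname{span}(v_1,\dots,v_i),\qquad F_i:=Z_{i-1}^\perp.
\]
A basis is \emph{adapted} if it produces the same flag $(Z_i)$. Two adapted bases differ by a triangular matrix, and their mixed norms differ by a constant factor that depends only on its diagonal. In particular $D_\p$ and $\Av_E^N$ depend on the basis only through the flag. For $\p\in[2,\infty]^n$, set $a_0=0$ and $c_i:=a_i-a_{i-1}\ge0$. Since $I(V)$ has $\dim(V\cap F_i)$ elements in $\{i,\dots,n\}$,
\begin{equation}\label{aV}
a(V)=\sum_{i=1}^nc_i\dim(V\cap F_i),\qquad\beta=\sum_{i=1}^nc_i\dim F_i+a_n-1.
\end{equation}
We refer to \cite{BP} for duality and Riesz--Thorin interpolation in mixed norms.

\section{Proof of the lower bound in Theorem \ref{main}}\label{sec:lower}
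In this section $\p\in[1,\infty]^n$ and $p_{\min}=\min_ip_i$. As $D_\p\ge1$, we may take $\delta$ small.

\subsection{Tuning}
The first lemma lets us test $D_\p$ in the norm with exponents $\p^*$.

\begin{lemma}\label{tuning}
Given a $\delta$-family and a partition $\Xi=\Xi_1\cup\dots\cup\Xi_J$, let $\Phi=\min_j|\sum_{\om\in\Xi_j}f_\om|$. Then
\[
J^{1/p_{\min}}\nms{\Phi}_{\p^*}\le D_\p(\delta)\Big(\sum_{\om\in\Xi}\nms{f_\om}_{\p^*}^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
For continuous rapidly decreasing functions $g_1,\dots,g_M$ and any $\q\in[1,\infty]^n$,
\begin{equation}\label{far}
\lim_{L\to\infty}\Big\|\sum_mg_m(\cdot-mLv_i)\Big\|_\q=\Big\|\Big(\sum_m\nms{g_m}_{(q_1,\dots,q_i)}^{q_i}\Big)^{1/q_i}\Big\|_{(q_{i+1},\dots,q_n)}.
\end{equation}
For compactly supported functions this is an equality once $L$ is large, and the general case follows by approximation.

Call $\q$ \emph{good} if the inequality of the lemma holds for all families and partitions when both occurrences of $\p^*$ are replaced by $\q$. Choose $i$ with $p_i=p_{\min}$ and translate the functions indexed by $\Xi_j$ by $jLv_i$. Then \eqref{far} shows that $\p$ is good.

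Suppose that $\q$ is good and $q_{i+1}<q_i$. Let $\q'$ be obtained by raising $q_{i+1}$ to $q_i$. It suffices to show that $\q'$ is good, since such steps lead from $\p$ to $\p^*$. The operator
\[
Sg:=R^{-1/q_{i+1}}(R/M)^{1/q_i}\sum_{m=1}^Mg\big(\cdot-mLv_i-m(R/M)v_{i+1}\big)
\]
preserves Fourier supports. Let $g$ be continuous and rapidly decreasing, and let $G(y,z')$ be its norm in the first $i$ variables, where $y=z_{i+1}$ and $z'=(z_{i+2},\dots,z_n)$. By \eqref{far} and the convergence of Riemann sums,
\[
\lim_{M\to\infty}\lim_{L\to\infty}\nms{Sg}_\q=R^{-1/q_{i+1}}\big\|\nms{G(\cdot,z')}_{L^{q_i}([y-R,y])}\big\|_{(q_{i+1},\dots,q_n)}.
\]
The inner norm equals $1_{[0,R]}(y)\nms{G(\cdot,z')}_{L^{q_i}(\R)}$ up to an error that decays rapidly in $|z'|+\dist(y,\{0,R\})$. So the right side tends to $\nms{g}_{\q'}$ as $R\to\infty$.

Now apply the inequality for $\q$ to the family $Sf_\om$. The difference $\min_j|\sum_{\om\in\Xi_j}Sf_\om|-S\Phi$ tends to zero in $L^\q$ as $L\to\infty$, again by approximation with compactly supported functions. Taking the three limits shows that $\q'$ is good.
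\end{proof}

Fix a nonnegative Schwartz function $\phi$ with $\phi(0)=1$ and Fourier support in a sufficiently small ball about the origin. By a \emph{bump with sides} $\ell_1,\dots,\ell_n$ in an adapted basis we mean $\phi(z_1'/\ell_1,\dots,z_n'/\ell_n)$, where $z_i'$ are the coordinates in that basis. Its $L^{\p^*}$ norm is comparable to $\prod_i\ell_i^{1/p_i^*}$.

\subsection{Necessity of $\beta$}
We show that for each $0\le k\le d$,
\begin{equation}\label{bush}
D_\p(\delta)\gtrsim\delta^{-\beta_k},\qquad\beta_k:=k\Big(\frac1{p_{\min}}-\frac12\Big)+\sum_{k<i\le d}a_i-\frac2{p_n^*}.
\end{equation}
Theorem \ref{main} only needs $k=0$, for which $\beta_k=\beta$.

Since $A$ is invertible, $\nu(\om_0)\notin Z_d$ at some interior point $\om_0$ of $\Omega$. The map $\om\mapsto(\psi(\om)\cdot v_i)_{i\le d}$ is then a diffeomorphism near $\om_0$. Let $\Xi$ be the preimage of the points of $C\delta\mathbb Z^d$ in a small box, with $C$ large. Partition $\Xi$ according to the first $k$ coordinates of the image. There are $\sim\delta^{-k}$ classes, each of size $\sim\delta^{k-d}$.

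Let $f_\om$ be $e(\psi(\om)\cdot z)$ times a bump in the adapted basis $v_1,\dots,v_d,\nu(\om)$, with side $\delta^{-1}$ for $k<i\le d$ and side $\delta^{-2}$ for the other $i$. The corresponding box contains a constant multiple of $T_{\om,\delta}$, so this is a $\delta$-family. Consider the box where $|z_i|\le c\delta^{-2}$ for $i\le k$ and $|z_i|\le c$ for $i>k$. On it the phases within one class differ by $O(c)$, so $\Phi\gtrsim\delta^{k-d}$ there when $c$ is small. Lemma \ref{tuning} gives
\[
D_\p(\delta)\gtrsim\delta^{-k/p_{\min}}\,\delta^{k-d}\,\delta^{d/2}\,\delta^{\sum_{k<i\le d}1/p_i^*+2/p_n^*}=\delta^{-\beta_k}.
\]

\subsection{Necessity of $a(V)$}
Suppose that a flat with direction $V$ passes above an interior point of $\Omega$, and let $k=\dim V=\#I(V)$. Choose $\Xi$ of size $\sim\delta^{-k}$ with $\psi(\Xi)$ inside the flat. There is an adapted basis $(v_i')$ in which the vectors with $i\notin I(V)$ span $V^\perp$. Let $f_\om$ be $e(\psi(\om)\cdot z)$ times a bump in this basis, with side $\delta^{-1}$ for $i\in I(V)$ and $\delta^{-2}$ otherwise. Its Fourier support is within a small multiple of $\delta$ of $\psi(\om)$ and within a small multiple of $\delta^2$ of the flat, hence inside $\theta_{\om,\delta}$.

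We have $|\sum f_\om|\gtrsim\delta^{-k}$ when $|z_i'|\le c$ for $i\in I(V)$ and $|z_i'|\le c\delta^{-2}$ otherwise. Lemma \ref{tuning} with $J=1$ gives
\[
D_\p(\delta)\gtrsim\delta^{-k/2}\prod_{i\in I(V)}\delta^{1/p_i^*}=\delta^{-a(V)}.
\]
This completes the proof of the lower bound in Theorem \ref{main}.

\subsection{Exponential sums with separated frequencies}\label{sec:sums}
For $Q=|\xi|^2$, the condition $r\le2(d+2)/d$ in $L^q_tL^r_x$ is needed even for exponential sums. Perturb the points $m\in\{1,\dots,M\}^d$ to $\xi_m=m+\varrho|m|^2(1,0,\dots,0)$, where $\varrho=cM^{-3}$. For $t\in[0,1]$,
\[
\xi_m\cdot x+|\xi_m|^2t=m\cdot x+|m|^2(t+\varrho x_1)+O(c).
\]
Hence $|\sum_me(\xi_m\cdot x+|\xi_m|^2t)|\gtrsim M^d$ when $\dist(x,\mathbb Z^d)\le c/M$ and $\dist(t+\varrho x_1,\mathbb Z)\le c/M^2$. For every $t\in[0,1]$, these $x$ have density $\gtrsim M^{-d-2}$. The mean $L^r_x$ norm is therefore $\gtrsim M^{d-(d+2)/r}$, which exceeds $M^{d/2}$ by a power when $r>2(d+2)/d$.

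\section{Proof of the upper bound in Theorem \ref{main}}\label{sec:upper}
We prove Theorem \ref{weighted}, after showing that it implies \eqref{upper}. Write $N'=N+n+1$.

\subsection{Reduction to the weighted inequality}
H\"older's inequality gives
\begin{equation}\label{holder}
w*\big(|E|^{-1}\chi_E^{N'}\big)\lsm\Av_E^Nw.
\end{equation}
If $\widehat{f_\om}$ is supported in $\theta_{\om,\delta}$ and $T=T_{\om,\delta}$, then $f_\om$ is reproduced by a kernel adapted to $T$. Thus $|f_\om|^2\lsm|f_\om|^2*(|T|^{-1}\chi_T^{N'})$, and
\begin{equation}\label{single}
\int|f_\om|^2w\lsm\int|f_\om|^2\Av_T^Nw.
\end{equation}

\begin{lemma}\label{averages}
The following hold uniformly in the flag and in the ellipsoids $E,T$.
\begin{enumerate}
\item If $q_i\ge\sigma_i$ for all $i$, then $\nms{\Av_E^{n+1}w}_\q\lsm\nms{w}_\q$.
\item If $E\subset CT$, then $\Av_T^N\Av_E^{N'}w\lsm_C\Av_T^Nw$.
\item If $\lambda$ is a positive measure and $\rho\in[1,\sigma_n]$ is finite, then
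\[
\Av_T^N\big[(w^\rho*\lambda)^{1/\rho}\big]\le\Big(\int\chi_T^{-N\rho}\,d\lambda\Big)^{1/\rho}\Av_T^Nw.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the Gram--Schmidt process, $E$ is the unit ball in some adapted basis. Bounding $\chi_E^{n+1}$ by a summable combination of unit cubes, we need only estimate the iterated norm of $w(z+y)$, taken first in $y\in[0,1]^n$ with exponents $\sg$ and then in $z$ with exponents $\q$. For $i\le j$ we have $\sigma_j\le q_i$. By Minkowski's inequality, the norm can only increase if we integrate in the order $z_1,y_1,z_2,y_2,\dots,z_n,y_n$. In that order it equals $\nms{w}_\q$, by translation invariance.

(2) We have $\chi_T(y)\le\chi_T(y\pm y')\chi_T(y')^{-1}$. It follows that
\[
\chi_T^N\cdot(\Av_E^{N'}w)(z+\cdot)\lsm_C\Av_E^{n+1}\big[\chi_T^Nw(z+\cdot)\big].
\]
Now use (1) with $\q=\sg$.

(3) Move $\chi_T^{N\rho}$ inside the convolution in the same way, and use the triangle inequality in $L^{\sg/\rho}$.
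\end{proof}

To deduce \eqref{upper}, let $1/q_i=1-2/p_i$, so that $q_i\ge\sigma_i$. Then $\nms{f}_\p^2$ is the supremum of $\int|f|^2w$ over $\nms{w}_\q\le1$. Apply Theorem \ref{weighted} with $N=n+1$, H\"older's inequality, and Lemma \ref{averages}(1).

In proving Theorem \ref{weighted} we may assume $\sigma_n<\infty$. Otherwise all $\sigma_i$ are infinite and $\gamma=0$. That case follows from the case where all $\sigma_i$ equal a large finite number, used with $N'$ in place of $N$.

\subsection{Rescaling}
For a cube $\tau=\om_\tau+s[0,1)^d$, let $f_\tau=\sum_{\om\in\Xi\cap\tau}f_\om$ and
\[
\Lambda_\tau(\xi,\eta):=(s\xi,\ sA\om_\tau\cdot\xi+s^2\eta),\quad\text{so that}\quad\psi(\om_\tau+s\xi)=\psi(\om_\tau)+\Lambda_\tau\psi(\xi).
\]
The substitution $f(z)=e(\psi(\om_\tau)\cdot z)f'(\Lambda_\tau^{\mathsf T}z)$ turns a $\delta$-family over $\tau$ into a $\delta/s$-family over $[0,1)^d$. It sends tubes exactly to tubes and flats to flats, and it replaces $F_i$ by $\Lambda_\tau^{-1}F_i$. In particular it preserves $\gamma$, and we may assume $\Omega=[0,1)^d$.

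Let $\mc D_s$ be the set of dyadic subcubes of $[0,1)^d$ of side $s$. Let $\mc F$ be the set of flags obtained from the given one by rescaling such cubes. It is closed under further dyadic rescalings. All constants below are uniform over $\mc F$.

\begin{lemma}\label{flats}
Let $V$ be the direction of a flat with a point above $[-1,2]^d$. For each flag in $\mc F$ there are subspaces $G_i\subset F_i$ such that
\[
\sum_ic_i(\dim F_i-\dim G_i)\le\gamma\qquad\text{and}\qquad|\zeta-\zeta'|\gtrsim|\zeta|+|\zeta'|\quad(\zeta\in V,\ \zeta'\in G_i),
\]
with a constant independent of $V$.
\end{lemma}
\begin{proof}
For the given flag, take $G_i$ to be a complement of $V\cap F_i$ in $F_i$ and use \eqref{aV}. The same $G_i$ work for all nearby $V$. The spaces $V$ in question form a compact set, so the constant is uniform.

For the flag rescaled by $\tau\in\mc D_s$, note that $\Lambda_\tau V$ again satisfies the hypothesis. Take the subspaces $G_i$ just found for it. For $\zeta\in V$ and $\zeta'\in\Lambda_\tau^{-1}G_i$,
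\[
s|\zeta-\zeta'|\gtrsim|\Lambda_\tau\zeta-\Lambda_\tau\zeta'|\gtrsim|\Lambda_\tau\zeta|\gtrsim s|\zeta|.
\]
The last step holds because $|\eta|\lsm|\xi|$ on $V$. So the spaces $\Lambda_\tau^{-1}G_i$ work.
\end{proof}

For a linear subspace $H\subset\R^d$, call a $\delta$-family an \emph{$H$-family} if, for some translate $P$ of $H$, we have $\dist(\xi,P)\le\delta^2$ on all of its Fourier supports. Write
\[
f=\sum_\om f_\om,\qquad\mc R=\sum_\om\int|f_\om|^2\Av^N_{T_{\om,\delta}}w.
\]
Let $W_H^N(\delta)$ be the least constant such that $\int|f|^2w\le W_H^N(\delta)\mc R$ for all $H$-families, all bounded $w\ge0$ and all flags in $\mc F$. By Cauchy--Schwarz and \eqref{single}, $W_H^N(\delta)\lsm\delta^{-d}$. Theorem \ref{weighted} is the case $k=d$ of the next statement.

\begin{prop}\label{induction}
For $0\le k\le d$, $N\ge0$ and $\vep>0$, we have $\sup_{\dim H=k}W_H^N(\delta)\lsm_\vep\delta^{-2\gamma-\vep}$.
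\end{prop}

We record two facts for its proof. Write $w'\prec w$ if $\Av^N_{T_{\om,\delta}}w'\lsm\Av^N_{T_{\om,\delta}}w$ for all $\om\in\Xi$. If $s\ge\delta$ and $w_\tau\prec w$ uniformly in $\tau$, rescaling gives
\begin{equation}\label{rescale}
\sum_{\tau\in\mc D_s}\int|f_\tau|^2w_\tau\lsm W_H^N(\delta/s)\,\mc R.
\end{equation}
Next, let $P'$ be a translate of a subspace $H'$. Suppose that for each $\tau\in\mc D_s$, a Schwartz function $\tilde f_\tau$ has Fourier support in $\theta_{\om_\tau,Cs}\cap\{\dist(\xi,P')\le(Cs)^2\}$, where $Cs\le1$. Splitting into $O_C(1)$ separated families gives, for bounded $w'\ge0$,
\begin{equation}\label{group}
\int\Big|\sum_\tau\tilde f_\tau\Big|^2w'\lsm_CW_{H'}^{N'}(Cs)\sum_\tau\int|\tilde f_\tau|^2\Av_\tau w',\qquad\Av_\tau:=\Av^{N'}_{T_{\om_\tau,Cs}}.
\end{equation}

From now on we use an orthonormal adapted basis, and cubes in physical space are dyadic cubes in these coordinates. Let $w_B=\nms{w1_B}_{\sg}/\nms{1_B}_{\sg}$, and let $w_{[R]}$ equal $w_B$ on each cube $B$ of side $R$. Let $\kappa_R(z)=R^{-n}(1+|z|/R)^{-N'}$. Each $T_{\om,\delta}$ contains a ball of radius $\sim\delta^{-1}$, so Lemma \ref{averages} shows that
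\begin{equation}\label{absorb}
w_{[R]}\prec w\ \text{ and }\ w*\kappa_R\prec w\quad(R\le\delta^{-1}),\qquad\Av_\tau w\prec w\quad(\tau\in\mc D_s,\ s^2\ge\delta).
\end{equation}

\subsection{Transversality}
Fix $H\ne0$ and an $H$-family, with its plane $P$. Constants may depend on $H$ until the last step of the proof. Let $C_1$ be a large constant, chosen below. Let $K$ be a power of $2$ with $K^2\ge C_1$, and assume $\delta\le K^{-2}$. For each $\alpha\in\mc D_{K^{-2}}$ with $f_\alpha\ne0$, choose $\xi_\alpha\in P$ within $2\delta$ of $\alpha$. Call a collection $\mc S$ of such cubes \emph{broad} if
\[
\max_{\alpha,\alpha'\in\mc S}|h\cdot(\xi_\alpha-\xi_{\alpha'})|\ge C_1K^{-2}\quad\text{for every unit vector }h\in H.
\]

Fix a broad $\mc S$ and a cube $\alpha_0\in\mc S$. The form $Q$ vanishes on $Y=\{\xi\in H:A\xi\perp H\}$. So $V=\{(\xi,A\xi_{\alpha_0}\cdot\xi):\xi\in Y\}$ is the direction of a flat through $\psi(\xi_{\alpha_0})$. Take $G_i$ from Lemma \ref{flats}, let $m_i=\dim G_i$, and let $\pi_i$ be the orthogonal projection onto $G_i$.

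\begin{lemma}\label{transversal}
If $C_1$ is large enough, independently of $K$, then for each index $j=(i,l)$ with $1\le l\le m_i$ there are a cube $\alpha_j\in\mc S$ and vectors $e_j(\tau)$ of length $\sim1$, one for each dyadic $\tau\subset\alpha_j$, with the following properties.
\begin{enumerate}
\item If $\tau$ has side $s\ge\delta$, then $e_j(\tau)\cdot\zeta$ varies by $O(s^2)$ on the support of $\widehat{f_\tau}$.
\item For each $i$ and all choices of $\tau_l\subset\alpha_{(i,l)}$, the vectors $\pi_ie_{(i,l)}(\tau_l)$, $l\le m_i$, have determinant $\gtrsim_K1$ in absolute value.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mc E$ consist of the normals $\nu(\xi_\alpha)$ for $\alpha\in\mc S$, and the vectors $(y,0)$ with $y$ in an orthonormal basis of $H^\perp$. Suppose that $\zeta=(\xi,\eta)$ satisfies $|e\cdot\zeta|\le1$ for all $e\in\mc E$, and let $\xi'$ be the projection of $\xi$ onto $H$. Then $\xi-\xi'$, $\eta-A\xi_{\alpha_0}\cdot\xi$, and all the numbers $(\xi_\alpha-\xi_{\alpha'})\cdot A\xi'$ are $O(1)$. Since $\mc S$ is broad, the projection of $A\xi'$ onto $H$ is $O(K^2/C_1)$. So $\dist(\xi',Y)$, and hence $\dist(\zeta,V)$, is $O(K^2/C_1)$. With Lemma \ref{flats}, this gives
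\[
\max_{e\in\mc E}|e\cdot\zeta|\gtrsim C_1K^{-2}|\zeta|\qquad(\zeta\in G_i).
\]
Choose $e_{(i,1)},\dots,e_{(i,m_i)}\in\mc E$ whose projections to $G_i$ have the largest absolute determinant. By Cramer's rule, each $\pi_ie$ with $e\in\mc E$ is a combination of these projections with coefficients in $[-1,1]$. Therefore
\begin{equation}\label{span}
\sum_l|e_{(i,l)}\cdot\zeta|\gtrsim C_1K^{-2}|\zeta|\qquad(\zeta\in G_i).
\]

If $e_j=\nu(\xi_\alpha)$, set $\alpha_j=\alpha$ and $e_j(\tau)=\nu(\om_\tau)$. If $e_j=(y,0)$, set $\alpha_j=\alpha_0$ and $e_j(\tau)=e_j$. Property (1) holds in both cases. Since $e_j(\tau)=e_j+O(K^{-2})$, the bound \eqref{span} persists for these vectors when $C_1$ is large. This gives (2).
\end{proof}

\subsection{Factorization of the weight}
We use Guth's endpoint form \cite{Guth} of the multilinear Kakeya inequality of \cite{BCT}. Let $m\ge2$, and for $l\le m$ let $g_l$ be a finite convex combination of indicators of infinite tubes of radius $O(1)$ in $\R^m$. If any $m$ tubes, one from each family, have unit directions with determinant at least $\vartheta$ in absolute value, then
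\begin{equation}\label{kakeya}
\Big\|\prod_{l=1}^mg_l^{1/m}\Big\|_{L^{m/(m-1)}(\R^m)}\lsm_\vartheta1.
\end{equation}
We need its dual form. Factorizations of this kind are due to Guth \cite{Guth}; see also \cite{CV,CHV}. We include the short derivation.

\begin{lemma}\label{dual}
Let $m\ge1$, and let $\mc E_1,\dots,\mc E_m$ be sets of vectors of length $O(1)$ in $\R^m$, with $|\det(e_1,\dots,e_m)|\ge\vartheta$ whenever $e_l\in\mc E_l$. Let $U\ge0$ have bounded support and be constant on unit lattice cubes. Then $U=\prod_lU_l^{1/m}$, where $U_l\ge0$ and
\[
\int_\R U_l(z+ye)\,dy\lsm_\vartheta\nms{U}_{L^m}\qquad(z\in\R^m,\ e\in\mc E_l).
\]
\end{lemma}
\begin{proof}
For $m=1$ take $U_1=U$. Let $m\ge2$. To a line with direction in $\mc E_l$, associate the union of the cubes that it meets and on which $U>0$. Only finitely many sets arise, and each lies in a tube of radius $\sqrt m$. Let $g_l$ range over the convex hull of their indicators. Let $(U_l)$ range over the convex set of tuples of nonnegative step functions, supported where $U>0$, with $\prod U_l^{1/m}\ge U$. By the minimax theorem, the arithmetic--geometric mean inequality and \eqref{kakeya},
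\[
\inf_{(U_l)}\max_{(g_l)}\sum_l\int U_lg_l=\max_{(g_l)}\ m\int U\prod_lg_l^{1/m}\lsm_\vartheta\nms{U}_{L^m}.
\]
Every $e\in\mc E_l$ has length $\gtrsim\vartheta$, so a near minimizer has the stated line integrals. Decrease $U_1$ to make the product equal to $U$.
\end{proof}

Put $\bar m=\sum_ic_im_i$ and $\mu=1-2a_n$. For $j=(i,l)$ let $t_j=c_i/\bar m$, so that $\sum_jt_j=1$. If $\bar m=0$, we use instead a single index $j$, with $t_j=1$, $\alpha_j=\alpha_0$ and $e_j(\tau)=\nu(\om_\tau)$.

\begin{lemma}\label{factor}
Let $s\le K^{-2}$ be dyadic, and let $w\ge0$ be constant on cubes of side $s^{-1}$. There are functions $u_j\ge0$ such that, with $u=\prod_ju_j^{t_j}$,
\begin{equation}\label{pointwise}
w\lsm s^{-2\gamma}\,w_{[s^{-2}]}\,u^{1+\mu},
\end{equation}
and such that, for each cube $B$ of side $s^{-2}$, each $z$ and each $\tau\subset\alpha_j$,
\begin{equation}\label{lines}
\int_\R(u_j1_B)(z+ye_j(\tau))\,dy\lsm_Ks^{-2}.
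\end{equation}
\end{lemma}
\begin{proof}
We work on one cube $B$, and dilate so that $w$ is constant on unit cubes and $B$ has side $s^{-1}$. In these units the bound required in \eqref{lines} is $s^{-1}$.

Let $w^{(0)}=w$. Let $w^{(i)}$ be the $L^{\sigma_i}$ norm of $w^{(i-1)}$ in $z_i$, with respect to normalized measure on the side of $B$. Thus $w^{(n)}=w_B$. Put $\varphi_i=(w^{(i-1)}/w^{(i)})^{\sigma_i}$, or $\varphi_i=1$ if $\sigma_i=\infty$ or $w^{(i)}=0$. Each $\varphi_i$ depends only on $z_i,\dots,z_n$ and has mean $1$ in $z_i$. So $\Psi_i=\varphi_i\varphi_{i+1}\cdots\varphi_n$ has mean $1$ as a function on the projection of $B$ to $F_i$, and
\begin{equation}\label{chain}
w\le w_B\prod_i\varphi_i^{2a_i}=w_B\prod_i\Psi_i^{2c_i}.
\end{equation}

Let $r_i=\dim F_i-m_i$. The values of $\Psi_i$ on the unit cubes of $F_i$ sum to $s^{-m_i-r_i}$. If $m_i=0$, we only use $\Psi_i\le s^{-r_i}$. If $m_i\ge1$, tile $G_i$ by unit cubes $\Delta$. On those that meet $\pi_iB$, define $U_i$ by
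\[
U_i(\Delta)^{m_i}=\max\big(1,\ s^{r_i}\sup\{\Psi_i(z):z\in B,\ \pi_iz\in\Delta\}\big),
\]
and let $U_i=0$ elsewhere. A unit cube of $F_i$ projects into $O(1)$ cubes $\Delta$, so $\nms{U_i}_{L^{m_i}}\lsm s^{-1}$. On $B$ we have $1\le U_i\circ\pi_i\lsm s^{-1}$ and $\Psi_i\le s^{-r_i}(U_i\circ\pi_i)^{m_i}$.

By Lemmas \ref{transversal}(2) and \ref{dual}, $U_i=\prod_lU_{i,l}^{1/m_i}$, where the line integrals of $U_{i,l}$ along each $\pi_ie_{(i,l)}(\tau)$ are $O_K(s^{-1})$. Take $u_{(i,l)}=U_{i,l}\circ\pi_i$ on $B$. If $\bar m=0$, take $u_j=1$ instead. Then \eqref{lines} holds, $1\le u\lsm s^{-1}$, and $u^{2\bar m}=\prod_{i:m_i\ge1}(U_i\circ\pi_i)^{2c_im_i}$.

With $\bar r=\sum_ic_ir_i$, \eqref{chain} now gives
\[
w\le w_Bs^{-2\bar r}u^{2\bar m}\lsm w_B\,s^{-2\bar r-(2\bar m-1-\mu)_+}\,u^{1+\mu}.
\]
Here $\bar r\le\gamma$ by Lemma \ref{flats}, and $2\bar r+2\bar m-1-\mu=2\beta\le2\gamma$ by \eqref{aV}. This proves \eqref{pointwise}.
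\end{proof}

\subsection{The broad estimate}
For dyadic $s$ with $\delta\le s\le K^{-2}$, put
\[
g_{j,s}:=\sum_{\tau\in\mc D_s,\ \tau\subset\alpha_j}|f_\tau|^2*\kappa_{1/s},\qquad g_s:=\prod_jg_{j,s}^{t_j}.
\]
The next lemma takes the place of ball inflation.

\begin{lemma}\label{inflate}
Suppose that $s^2\ge\delta$, that $w'\prec w$, and that $w'$ is constant on cubes of side $s^{-1}$. Then
\[
\int g_sw'\lsm_Ks^{-\gamma}\Big(\int g_{s^2}\,w'_{[s^{-2}]}\Big)^{1/2}\big(W_H^N(\delta/s)\,\mc R\big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $R=s^{-2}$ and apply Lemma \ref{factor} to $w'$. By \eqref{pointwise} and Cauchy--Schwarz,
\begin{equation}\label{split}
\int g_sw'\lsm s^{-\gamma}\Big(\int g_s\,u\,w'_{[R]}\Big)^{1/2}\Big(\int g_s\,u^\mu w'\Big)^{1/2}.
\end{equation}
Fix $j$ and $\tau\subset\alpha_j$ of side $s$. Let $h_\tau=|f_\tau|^2*\kappa_{1/s}$. Let $\lambda$ be the image of the measure $R^{-1}(1+|y|/R)^{-N'\sigma_n}\,dy$ under $y\mapsto ye_j(\tau)$. By Lemma \ref{transversal}(1), $h_\tau\lsm h_\tau*\lambda$. By \eqref{lines}, for a cube $B$ of side $R$ and any $z'\in B$,
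\begin{equation}\label{tail}
(u_j1_B)*\lambda(z)\lsm_K(1+|z-z'|/R)^{-N'}.
\end{equation}

Consider the first integral on the right of \eqref{split}. For $z'\in B$,
\[
\frac1{|B|}\int_Bh_\tau u_j\lsm_Kh_\tau*\kappa_R(z')\lsm|f_\tau|^2*\kappa_R(z')\lsm\sum_{\tau'\in\mc D_{s^2},\ \tau'\subset\tau}|f_{\tau'}|^2*\kappa_R(z').
\]
The last step is local $L^2$ orthogonality, since the $f_{\tau'}$ have Fourier supports in boundedly overlapping balls of radius $O(1/R)$. Sum in $\tau$ and apply H\"older's inequality with the weights $t_j$. This gives $\int_Bg_su\lsm_K\int_Bg_{s^2}$. Multiplying by $w'_B$ and summing in $B$ bounds the first integral by $O_K(\int g_{s^2}w'_{[R]})$.

For the second integral, sum \eqref{tail} in $B$ to get $u_j*\lambda\lsm_K1$. Since $\mu+1/\sigma_n=1$, H\"older's inequality for $\lambda$ yields
\[
\int h_\tau u_j^\mu w'\lsm\int h_\tau\,\big((u_j^\mu w')*\lambda\big)\lsm_K\int|f_\tau|^2w_\tau,\qquad w_\tau:=\big((w')^{\sigma_n}*\lambda\big)^{1/\sigma_n}*\kappa_{1/s}.
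\]
As $R\le\delta^{-1}$, Lemma \ref{averages}(3) shows that $w_\tau\prec w$. So $\int g_{j,s}u_j^\mu w'\lsm_KW_H^N(\delta/s)\mc R$ by \eqref{rescale}. H\"older's inequality with the weights $t_j$ finishes the proof.
\end{proof}

Let $\Gamma$ be the infimum of the numbers $\Gamma'$ with $W_H^N(\delta)\lsm_{\Gamma'}\delta^{-\Gamma'}$.

\begin{lemma}\label{broad}
If $\Gamma>2\gamma$, there is $\vep_0>0$, independent of $K$, such that every broad $\mc S$ satisfies
\[
\int\min_{\alpha\in\mc S}\big(|f_\alpha|^2*\kappa_{K^2}\big)\,w\lsm_K\delta^{-\Gamma+\vep_0}\mc R.
\]
\end{lemma}
\begin{proof}
Fix an integer $L$ with $L(\Gamma-2\gamma)\ge4n+2$, and let $\vep_0=2^{-L-1}$. Let $s$ be the least dyadic number with $s^{2^L}\ge\delta$, and put $s_l=s^{2^l}$. Then $s_L\sim_L\delta$ and $s\le2\delta^{2\vep_0}$. We may assume $s\le K^{-2}$. Otherwise $\delta\gtrsim_K1$, and \eqref{rescale} and \eqref{absorb} suffice.

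Define $w_0=w_{[1/s]}$ and $w_{l+1}=(w_l)_{[1/s_{l+1}]}$. By \eqref{absorb}, $w_l\prec w$ for $l\le L$. Let $I_l=\int g_{s_l}w_l$. Cauchy--Schwarz gives $|f_{\alpha_j}|^2*\kappa_{K^2}\le s^{-2n}g_{j,s}$, and $g_s$ is comparable to a constant on each cube of side $1/s$. So the integral in the lemma is $O(s^{-2n}I_0)$.

By \eqref{rescale} and \eqref{absorb}, $I_L\lsm W_H^N(\delta/s_L)\mc R\lsm\mc R$. For $l<L$, Lemma \ref{inflate} and the definition of $\Gamma$ give
\[
I_l\lsm_KI_{l+1}^{1/2}\big(s_l^{\Gamma-2\gamma}\delta^{-\Gamma-\vep_0}\mc R\big)^{1/2}.
\]
On iterating, each of the $L$ steps contributes a factor $s^{(\Gamma-2\gamma)/2}$. Therefore
\[
s^{-2n}I_0\lsm_Ks^{-2n+L(\Gamma-2\gamma)/2}\delta^{-\Gamma-\vep_0}\mc R\le s\,\delta^{-\Gamma-\vep_0}\mc R\lsm\delta^{-\Gamma+\vep_0}\mc R.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{induction}}
If $k=0$, only $O(1)$ of the $f_\om$ are nonzero, and \eqref{single} suffices. Let $k\ge1$, and assume the proposition in dimension $k-1$ for all $N$.

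\subsubsection{A fixed subspace}
Fix $H$ of dimension $k$, and suppose for contradiction that $\Gamma>2\gamma$. For each cube $B$ of side $K^2$, take a Schwartz function $\phi_B$ adapted to $B$, with $\phi_B\ge1$ on $B$ and Fourier support within $K^{-2}$ of the origin. Put $M_\alpha=\nms{\phi_Bf_\alpha}_\infty$ for $\alpha\in\mc D_{K^{-2}}$, and $M_B=\max_\alpha M_\alpha$. Bernstein's inequality gives
\begin{equation}\label{bernstein}
M_\alpha^2\lsm|f_\alpha|^2*\kappa_{K^2}\quad\text{on }B.
\end{equation}
Let $\mc S_B=\{\alpha:M_\alpha>K^{-4n}M_B\}$. The remaining $M_\alpha$ sum to at most $K^{-2n}M_B$.

If $\mc S_B$ is broad, then \eqref{bernstein} gives $|f|^2\lsm_K\min_{\alpha\in\mc S_B}|f_\alpha|^2*\kappa_{K^2}$ on $B$. There are $O_K(1)$ possible collections $\mc S_B$. By Lemma \ref{broad}, these cubes $B$ contribute $O_K(\delta^{-\Gamma+\vep_0}\mc R)$ to $\int|f|^2w$.

If $\mc S_B$ is not broad, its points $\xi_\alpha$ lie within $C_1K^{-2}$ of an affine plane of dimension $k-1$. For $\tau\in\mc D_{1/K}$, set
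\[
\tilde f_\tau=\phi_B\sum_{\alpha\in\mc S_B,\ \alpha\subset\tau}f_\alpha,\qquad\text{so that}\quad\sum_\tau|\tilde f_\tau-\phi_Bf_\tau|\le K^{-2n}M_B.
\]
These functions satisfy the hypotheses of \eqref{group} with $s=1/K$, $\dim H'=k-1$, and $C$ independent of $K$. Put $W'=\sup_{\dim H'=k-1}W_{H'}^{N'}(C/K)$. Then
\[
\int_B|f|^2w\lsm M_B^2|B|w_B+W'\sum_\tau\int|\tilde f_\tau|^2\Av_\tau(w1_B).
\]
The tube defining $\Av_\tau$ lies between balls of radii $\sim1$ and $\sim K^2$. Hence, for $z'\in B$,
\[
\Av_\tau(w1_B)(z)\lsm K^{2n}w_B(1+|z-z'|/K^2)^{-N'}.
\]
Since $W'\lsm K^d$, replacing $\tilde f_\tau$ by $\phi_Bf_\tau$ costs a constant factor and another term $O(M_B^2|B|w_B)$. Now sum in $B$, using $\sum_B|\phi_B|^2\lsm1$ and \eqref{bernstein}. The cubes for which $\mc S_B$ is not broad contribute
\[
\lsm W'\sum_{\tau\in\mc D_{1/K}}\int|f_\tau|^2\Av_\tau w+\sum_{\alpha\in\mc D_{K^{-2}}}\int|f_\alpha|^2\,\big(w_{[K^2]}*\kappa_{K^2}\big).
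\]

By \eqref{rescale} and \eqref{absorb}, we conclude that for $\delta\le K^{-2}$,
\[
W_H^N(\delta)\le CW'\,W_H^N(K\delta)+C\,W_H^N(K^2\delta)+C_K\delta^{-\Gamma+\vep_0},
\]
with $C$ independent of $K$. Choose $\Gamma'$ with $\max(2\gamma,\Gamma-\vep_0)<\Gamma'<\Gamma$. By the induction hypothesis, $W'\lsm_\vep K^{2\gamma+\vep}$. So we can fix $K$ with $CW'K^{-\Gamma'}+CK^{-2\Gamma'}\le\frac12$. Induction on scales then gives $W_H^N(\delta)\lsm\delta^{-\Gamma'}$, contrary to the definition of $\Gamma$. Thus
\begin{equation}\label{fixedH}
W_H^N(\delta)\lsm_{H,\vep}\delta^{-2\gamma-\vep}\quad\text{for every $N$ and every $H$ of dimension $k$.}
\end{equation}

\subsubsection{Uniformity in the subspace}
We use compactness, as in \cite{GOZZ}. Fix $H'$ of dimension $k$ and a small dyadic $s$. Let $H$ be within $s^2$ of $H'$ in the Grassmannian, and let $\delta\le s^2$. For an $H$-family, the functions $f_\tau$ with $\tau\in\mc D_s$ satisfy the hypotheses of \eqref{group}. Together with \eqref{rescale} and \eqref{absorb}, this gives
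\[
W_H^N(\delta)\le C\,W_{H'}^{N'}(Cs)\,W_H^N(\delta/s),
\]
with $C$ independent of $s$, $H$ and $H'$. By \eqref{fixedH}, we can choose $s=s(H',\vep)$ so that $CW_{H'}^{N'}(Cs)\le s^{-2\gamma-\vep}$. Iterating, we obtain $W_H^N(\delta)\lsm_s\delta^{-2\gamma-\vep}$ on a neighborhood of $H'$. Finitely many such neighborhoods cover the Grassmannian. This proves Proposition \ref{induction}, and with it Theorems \ref{weighted} and \ref{main}.

\section{Proof of Proposition \ref{full}}\label{sec:full}
The case $b=0$ is Theorem \ref{main}, so assume $b>0$.

\subsection{The lower bound}
Take $\#\Xi\sim\delta^{-d}$ and $f_\om=e(\psi(\om)\cdot z)\phi(\delta^2z)$, and partition $\Xi$ into single points. Lemma \ref{tuning} gives $D_\p(\delta)\gtrsim\delta^{-db}$. The other term in $\gamma_b$ comes from \eqref{bush}, with $k$ the number of indices $i\le d$ for which $a_i\le b$.

\subsection{The upper bound}
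If $b=1/2$, the triangle inequality and Cauchy--Schwarz suffice. Otherwise define $\p'\in[2,\infty]^n$ and $\p''\in[1,\infty]^n$ by
\[
\frac{1-2b}{p_i'}=\min\Big(\frac1{p_i},\ \frac12-b\Big),\qquad\frac1{p_i}=\frac{1-2b}{p_i'}+\frac{2b}{p_i''}.
\]
The exponent $\gamma'$ that Theorem \ref{main} assigns to $\p'$ satisfies
\[
(1-2b)\gamma'=\Big(\sum_{i=1}^d(a_i-b)_+-\frac2{p_n^*}\Big)_+=\gamma_b-db.
\]
Choose Schwartz kernels $k_\om$ with $\nms{k_\om}_{L^1}\lsm1$, whose Fourier transforms equal $1$ on $\theta_{\om,\delta}$ and vanish outside $\theta_{\om,C\delta}$. Consider the operator $(g_\om)\mapsto\sum_\om g_\om*k_\om$. It maps $l^1L^{\p''}$ to $L^{\p''}$ with norm $O(1)$. By Theorem \ref{main}, applied at scale $C\delta$ to $O(1)$ subfamilies, it maps $l^2L^{\p'}$ to $L^{\p'}$ with norm $O_\vep(\delta^{-\gamma'-\vep})$.

Let $1/\rho=1/2+b$. Interpolation followed by H\"older's inequality in $\om$ gives
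\[
\nms{\sum_\om f_\om}_\p\lsm_\vep\delta^{-(\gamma_b-db)-\vep}\Big(\sum_\om\nms{f_\om}_\p^\rho\Big)^{1/\rho}\lsm\delta^{-\gamma_b-\vep}\Big(\sum_\om\nms{f_\om}_\p^2\Big)^{1/2}.
\]
This proves Proposition \ref{full}.

\end{document}
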